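\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rigidity of toric rings]{Rigidity of toric rings of matroids, posets\\ and bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rigid base rings of matroids and the rigid toric rings of two-level polytopes. Such a ring is rigid exactly when it is regular in codimension three. More precisely, the associated primes of its module of first order deformations are the generic points of its conifold strata. No Gorenstein hypothesis is needed. For Hibi rings, rigidity amounts to excluding two four-element configurations from the poset. For edge rings of bipartite graphs, whose classification was asked for by Bigdeli, Herzog and Lu, we prove that deciding rigidity is coNP-complete.
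\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

A finitely generated $\CC$-algebra $R$ is called \emph{rigid} if the module $T^1(R)$ of its first order deformations vanishes. For a normal toric ring, K.~Altmann expressed each graded piece of $T^1(R)$ through the Minkowski summands of a slice of the defining cone (see \cite{al1,al2}). When the ring is $\mathbb Q$-Gorenstein, the generators of the cone lie in one hyperplane, and he deduced that regularity in codimension three forces rigidity. B.~Totaro proved a projective counterpart for toric Fano varieties in \cite{t}. Without the hyperplane the statement is false, and one has to control infinitely many slices at once.

Many toric rings of combinatorial origin are not $\mathbb Q$-Gorenstein. M.~Bigdeli, J.~Herzog and D.~Lu studied the deformations of edge rings in \cite{bhl}, and posed the problem of classifying the bipartite graphs whose edge ring is rigid. I.~Portakal showed in \cite{p1} that a nonsimplicial three-dimensional face of the cone prevents rigidity. She proved the converse for certain families of graphs, including those of toric matrix Schubert varieties \cite{p2}. To our knowledge, the rigid base rings of matroids, that is, the rigid cones over torus orbit closures in Grassmannians, have not been determined. The same holds for Hibi rings.

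Call a face of the defining cone a \emph{conifold face} if the corresponding singularity is the threefold $\{xy=zw\}$ times a torus. Our first result is the following (see Theorems~\ref{t:two} and \ref{t:matroid}).

\begin{thm}\label{t:A}
Let $R$ be the base ring of a matroid or the toric ring of a two-level polytope. Then the associated primes of $T^1(R)$ are exactly the height three primes of the conifold faces. In particular, $R$ is rigid if and only if it is regular in codimension three.
\end{thm}

So every nontrivial first order deformation of such a ring is already nontrivial at the generic point of a conifold stratum. Two-level polytopes include order polytopes and the stable set polytopes of perfect graphs. Corollaries~\ref{c:hibi} and \ref{c:matroid} translate the criterion into the language of posets and of matroids.

For posets the criterion can be read off the Hasse diagram. One might expect a similar answer to the problem of \cite{bhl}, since the same method gives a criterion for bipartite graphs (Proposition~\ref{p:graph}). Our second result shows that no description of these graphs can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$.

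\begin{thm}\label{t:B}
It is coNP-complete to decide whether the edge ring of a given connected bipartite graph is rigid.
\end{thm}

We do not classify all rigid toric rings. Theorem~\ref{t:A} already fails for discrete polymatroids (Example~\ref{e:poly}).

The proof of Theorem~\ref{t:A} separates the contributions of the individual Cox variables to $T^1$. For complete toric varieties this was done by N.~Ilten \cite{i} in the smooth case and by A.~Mavlyutov \cite[Section~5]{m} in the simplicial case. There a variable contributes when the removal of its ray disconnects a slice of the fan, and the connected components give a Minkowski decomposition of the slice. Section~\ref{s:der} contains a local form of their computation. We then exclude disconnections in two ways. For two-level cones we use the conic modules of W.~Bruns and J.~Gubeladze \cite{bg}. For matroids this argument only applies away from the vertex of the cone. At the vertex we use submodularity in nonnegative degrees and the faces of the unit cube in negative degrees.

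\section{Derivations of toric rings and embedded deformations at a prime.}\label{s:der}

In this section, we express the associated primes of $T^1$ of height at least four through the divisorial modules of the invariant prime divisors. We refer to \cite{cls} for standard facts on toric varieties.

Let $N$ and $M$ be dual lattices, let $\sigma\subset N_\RR$ be a strongly convex rational cone of full dimension, and let $R=\CC[\sigma^\vee\cap M]$. By Hochster's theorem \cite{ho}, every normal toric ring is Cohen--Macaulay. We write $\sigma(1)$ for the set of primitive generators of the rays of $\sigma$, and regard them as linear functions on $M_\RR$. For $v\in\sigma(1)$, put
$$R(v)=\bigoplus\bigl\{\CC\chi^m\mid m\in M,\ v(m)\ge-1,\ w(m)\ge0\text{ for all }w\in\sigma(1)\setminus\{v\}\bigr\}.$$
This is the module of sections of the invariant divisor of $v$. It is isomorphic to the graded piece of the Cox ring which contains the variable of $v$.

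For a face $\tau$ of $\sigma$, the ring $R_\tau=\CC[\tau^\vee\cap M]$ is a localization of $R$. The module $R(v)\otimes_RR_\tau$ equals $R_\tau$ if $v\notin\tau$. If $v\in\tau$, it equals the module $R_\tau(v)$ defined as above using only the rays of $\tau$. Every prime $\fp$ of $R$ lies in the torus orbit of a unique face $\tau$, and then $R_\fp$ is a localization of $R_\tau$. The height of $\fp$ is at least $\dim\tau$, with equality only for the generic point $\fp_\tau$ of the orbit. We put $\fm=\fp_\sigma$.

The next lemma is the affine form of the generalized Euler sequence.

\begin{lem}\label{l:euler}
With $c=|\sigma(1)|-\dim\sigma$, there is an exact sequence
$$0\to R^c\to\bigoplus_{v\in\sigma(1)}R(v)\to\Der(R)\to0.$$
\end{lem}

\begin{proof}
The module $\Der(R)$ is $M$-graded. The derivations of $\CC[M]$ of degree $m$ are the $\chi^m\partial_n$, where $n\in N\otimes\CC$ and $\partial_n\chi^u=n(u)\chi^u$. Since $R$ is normal, such a derivation preserves $R$ if and only if it is regular along the divisor of every $w\in\sigma(1)$.

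In monomial coordinates $z_1,z_2^{\pm1},\dots$ along this divisor, the derivation is a unit times $z_1^{w(m)}\sum n_iz_i\,\partial/\partial z_i$. For $n\ne0$, it is regular exactly when $w(m)\ge0$, or when $w(m)=-1$ and $n\in\CC w$.

Send $\chi^m\in R(v)$ to $\chi^m\partial_v$. In a degree $m\notin\sigma^\vee$, the resulting map is bijective by the above description. In a degree $m\in\sigma^\vee$, it is the surjection $\CC^{\sigma(1)}\to N\otimes\CC$, whose kernel has dimension $c$ and does not depend on $m$.
\end{proof}

Below, $H^i_\fp$ denotes local cohomology after localization at $\fp$.

\begin{pr}\label{p:ass}
If $\fp$ is a prime of height at least four, then
$$H^0_\fp(T^1(R))\simeq\bigoplus_{v\in\sigma(1)}H^2_\fp(R(v)).$$
Thus $\fp$ is an associated prime of $T^1(R)$ if and only if $H^2_\fp(R(v))\ne0$ for some $v$.
\end{pr}

\begin{proof}
A presentation $R=\CC[z_1,\dots,z_k]/I$ gives the exact sequence
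$$0\to\Der(R)\to R^k\to\Hom_R(I/I^2,R)\to T^1(R)\to0.$$
Let $Q$ be the image of the middle map. A dual module has depth at least two at $\fp$, so $H^0_\fp(T^1(R))\simeq H^1_\fp(Q)$. Since $H^i_\fp(R)=0$ for $i\le3$, we have $H^1_\fp(Q)\simeq H^2_\fp(\Der(R))$. The same vanishing and Lemma~\ref{l:euler} identify the last module with $\bigoplus_vH^2_\fp(R(v))$.
\end{proof}

Now let $\sigma^\vee$ be the cone over $P\times\{1\}$, where $P$ is a lattice polytope. Each $w\in\sigma(1)$ vanishes on a facet $F_w$ of $P$. Given $v\in\sigma(1)$ and $m\in M$ with $v(m)=-1$, call $F_w$ \emph{bad} if $w\ne v$ and $w(m)<0$. The following \v Cech computation is the one used for complete fans in \cite[Section~9.1]{cls} and \cite[Proposition~5.1]{m}.

\begin{lem}\label{l:cech}
Let $\dim P\ge2$. Then $H^2_\fm(R(v))=0$ if and only if, for every $m\in M$ with $v(m)=-1$, the union of the bad facets is empty or connected.
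\end{lem}

\begin{proof}
The module $H^2_\fm(R(v))$ is the first cohomology of $R(v)$ on the punctured spectrum. Cover the punctured spectrum by the open sets $\chi^{(y,1)}\ne0$, where $y$ runs over the vertices of $P$.

Fix $m\in M$, and say that $F_w$ is violated if $m$ fails the inequality for $w$ in the definition of $R(v)$. On the intersection indexed by a set $S$ of vertices, the space of sections of degree $m$ is zero if $S$ lies in a violated facet, and is $\CC$ otherwise. The sets $S$ lying in a violated facet form a subcomplex $\Delta_m$ of the full simplex on the vertices. The \v Cech complex in degree $m$ is the relative cochain complex of this pair. Hence its $H^1$ vanishes if and only if $\Delta_m$ is empty or connected. Two faces of $P$ meet exactly when they share a vertex, so this means that the union of the violated facets is empty or connected.

If $v(m)=-1$, the violated facets are the bad ones. If $v(m)\ne-1$, the \v Cech complexes of $R(v)$ and $R$ agree in degree $m$, and $H^2_\fm(R)=0$ because $\dim R\ge3$.
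\end{proof}

\section{Two-level cones and Hibi rings.}\label{s:two}

In this section, we treat a class of cones for which all the modules $R(v)$ are maximal Cohen--Macaulay.

\begin{defn}
A strongly convex rational cone $\tau\subset N_\RR$ is \emph{two-level} if the cone $\tau^\vee$ is generated by a finite set $\cA\subset M$ on which every $v\in\tau(1)$ takes only the values $0$ and $1$. A lattice polytope is \emph{two-level}, or compressed, if every vertex has lattice distance at most one from every facet.
\end{defn}

The dual of the cone over a two-level polytope is two-level, with $\cA$ the set of vertices. A face of a two-level cone is again two-level: one adds to $\cA$ the negatives of those elements which vanish on the face.

A three-dimensional cone is a \emph{conifold cone} if it has four rays with $v_1+v_3=v_2+v_4$, where $v_1,v_2,v_3$ are part of a basis of $N$. Its ring is a Laurent polynomial ring over $\CC[x,y,z,w]/(xy-zw)$.

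\begin{lem}\label{l:small}
A two-level cone $\tau$ of dimension at most three is smooth or is a conifold cone.
\end{lem}

\begin{proof}
For each facet of $\tau$, some $a\in\cA$ vanishes on this facet but not on $\tau$. It has value $0$ on the rays of the facet and value $1$ on all other rays. If $\tau$ is simplicial, these elements are dual to the rays, so $\tau$ is smooth.

Otherwise $\dim\tau=3$, and the rays $v_1,\dots,v_k$, $k\ge4$, are cyclically ordered. Let $a_i$ be the element vanishing on $v_i$ and $v_{i+1}$. The matrix $(v_j(a_i))$ is circulant. Its eigenvalues are $k-2$ and the numbers $-1-\zeta$, where $\zeta^k=1$ and $\zeta\ne1$. So its rank is at least $k-1$, which forces $k=4$.

The $a_i$ span $M_\RR/\tau^\perp$, and both $v_1+v_3$ and $v_2+v_4$ equal $1$ on all of them. Hence $v_1+v_3=v_2+v_4$. Finally, $(v_1,v_2,v_3)$ takes the values $(0,0,1)$, $(1,0,0)$, $(1,1,0)$ on $a_1,a_2,a_3$, and these vectors form a basis of $\ZZ^3$.
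\end{proof}

The next lemma says that $R_\tau(v)$ is conic in the sense of \cite{bg}. The last step of its proof is the known argument that conic modules are Cohen--Macaulay.

\begin{lem}\label{l:mcm}
If $\tau$ is two-level and $v\in\tau(1)$, then $R_\tau(v)$ is a maximal Cohen--Macaulay $R_\tau$-module.
\end{lem}

\begin{proof}
Let $\xi$ be the average of the elements $a\in\cA$ with $v(a)=1$. Then $v(\xi)=1$, and $0\le w(\xi)\le1$ for all $w\in\tau(1)$. If $w(\xi)=1$, then $w(a)=0$ implies $v(a)=0$ for $a\in\cA$. The facet of $\tau^\vee$ defined by $w$ is then contained in the one defined by $v$, so $w=v$. Therefore $w(\xi)<1$ for $w\ne v$, and
$$\chi^m\in R_\tau(v)\quad\Longleftrightarrow\quad m+\xi\in\tau^\vee.$$

Choose $k>0$ with $k\xi\in M$. The ring $\CC[\tau^\vee\cap\frac1kM]$ is Cohen--Macaulay and finite over $R_\tau$. It decomposes as an $R_\tau$-module according to the cosets of $M$, and $R_\tau(v)$ is isomorphic to the summand for $\xi+M$.
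\end{proof}

\begin{thm}\label{t:two}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\sigma$ is two-level;
\item[(ii)] $\dim\sigma\ge4$, all proper faces of $\sigma$ are two-level, and $H^2_\fm(R(v))=0$ for all $v\in\sigma(1)$.
\end{itemize}
Then the associated primes of $T^1(R)$ are the primes $\fp_\tau$ of the conifold faces $\tau$. In particular, $R$ is rigid if and only if $\sigma$ has no conifold face, that is, if and only if $R$ is regular in codimension three.
\end{thm}

\begin{proof}
By Lemma~\ref{l:mcm} and Proposition~\ref{p:ass}, no prime of height at least four is associated to $T^1(R)$. Let $\fp$ have height at most three. By Lemma~\ref{l:small}, either $R_\fp$ is regular or $\fp=\fp_\tau$ for a conifold face $\tau$.

The formation of $T^1$ commutes with localization. In the first case, $T^1(R)_\fp=0$. In the second case, $T^1(R)_\fp$ is the quotient of $R_\fp$ by the partial derivatives of $xy-zw$, which is the residue field.
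\end{proof}

Let $\Pi$ be a finite poset, and let $\hat\Pi$ be obtained by adding a new least and a new greatest element. The Hibi ring of $\Pi$ is the toric ring of its order polytope (see \cite{hi,st}).

\begin{cor}\label{c:hibi}
The Hibi ring of $\Pi$ is rigid if and only if $\hat\Pi$ contains neither of the following:
\begin{itemize}
\item[(a)] an interval with four elements which is not a chain;
\item[(b)] four distinct elements $a,a',b,b'$ such that each of $b,b'$ covers each of $a,a'$.
\end{itemize}
\end{cor}

\begin{proof}
Here $\sigma^\vee$ is the cone of order preserving functions on $\hat\Pi$ modulo constants, and it is generated by functions with values $0$ and $1$. The rays of $\sigma$ are the forms $f\mapsto f(b)-f(a)$, where $b$ covers $a$. So $\sigma$ is two-level.

The Hasse diagram has no triangles. Hence four rays are linearly dependent exactly when their edges form a $4$-cycle, and such a cycle has no chord. These rays span a face if and only if some order preserving function is constant on the cycle and strictly increasing along all other edges.

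If such a function exists, the vertex set of the cycle is order convex. Conversely, collapsing an order convex subset to a point gives a poset, and any strictly increasing function on this poset will do. The order convex $4$-cycles are precisely (a) and (b).
\end{proof}

\section{Base rings of matroids.}\label{s:matroid}

In this section, we verify condition (ii) of Theorem~\ref{t:two} for matroid polytopes, which are not two-level in general.

Let $\cM$ be a matroid on $E$ with rank function $r$. Let $P\subset\RR^E$ be the convex hull of the indicator vectors of the bases, and let $M\subset\ZZ^E\times\ZZ$ be generated by the points $(y,1)$ for the vertices $y$ of $P$. The base ring of $\cM$ is generated by the monomials $\chi^{(y,1)}$. It is normal by a theorem of N.~White \cite{w}, so it is the ring $R$ of the cone over $P\times\{1\}$. Removing loops and coloops does not change $R$, and we assume that there are none.

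For $C\subset E$ and $(x,t)\in M_\RR$, put
$$\ell_C(x,t)=t\,r(C)-\sum_{i\in C}x_i,\qquad F_C=\{y\in P\mid\ell_C(y,1)=0\}.$$
We use three standard facts from \cite{e,ggms}.
\begin{itemize}
\item The cone $\sigma^\vee$ is defined in $M_\RR$ by the inequalities $\ell_C\ge0$, and $\ell_E=0$ on $M_\RR$.
\item If $C_1\subset\dots\subset C_k$, then $F_{C_1},\dots,F_{C_k}$ have a common vertex.
\item The tangent cone of $P$ at a vertex $y$ is generated by the set $\cA_y$ of vectors $e_j-e_i$ such that $y+e_j-e_i$ is a vertex.
\end{itemize}

We regard the elements of $\cA_y$ as points of $M$ with $t=0$. If $y\in F_C$, then $\ell_C$ takes only the values $0$ and $1$ on $\cA_y$, and $\ell_C(e_j-e_i)=1$ means that $i\in C$ and $j\notin C$. In particular, $\ell_C$ is primitive whenever $F_C$ is a facet. So every $w\in\sigma(1)$ equals some $\ell_C$.

The maximal proper faces of $\sigma$ are the cones $\tau_y=\sigma\cap(y,1)^\perp$. The dual of $\tau_y$ is generated by $\cA_y$ and $\pm(y,1)$. Hence \emph{all proper faces of $\sigma$ are two-level}.

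For the next three lemmas, assume $\dim P\ge2$, and fix $v\in\sigma(1)$ and $m=(x,t)\in M$ with $v(m)=-1$. Bad facets are defined as in Section~\ref{s:der}.

\begin{lem}\label{l:key}
Suppose that $F_C$ lies in no bad facet. Then $\ell_C(m)\ge-1$. If equality holds, then $F_C\subset F_v$, and for every vertex $y$ of $F_C$ and every $a\in\cA_y$ with $v(a)=1$ we have $\ell_C(a)=1$.
\end{lem}

\begin{proof}
Write $\ell_C=\sum_wc_ww$ with $c_w\ge0$. Necessarily $c_w=0$ unless $F_C\subset F_w$. By assumption, $w(m)\ge0$ for every $w\ne v$ with $F_C\subset F_w$. So $\ell_C(m)\ge-c_v$, and there is nothing more to prove if $c_v=0$.

Otherwise $F_C\subset F_v$. For a vertex $y$ of $F_C$, there are elements $a\in\cA_y$ with $v(a)=1$. For each of them $1\ge\ell_C(a)\ge c_v$, because $w(a)\ge0$ whenever $y\in F_w$. Both claims follow.
\end{proof}

\begin{lem}\label{l:pos}
If $t\ge0$, the union of the bad facets is empty or connected.
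\end{lem}

\begin{proof}
Let $F_C$ and $F_{C'}$ be bad facets. Each of the faces $F_{C\cap C'}$ and $F_{C\cup C'}$ meets both of them. So it suffices to show that one of these two faces lies in a bad facet. Suppose that neither does.

Since $r$ is submodular and $t\ge0$, we have
$$\ell_{C\cap C'}(m)+\ell_{C\cup C'}(m)\le\ell_C(m)+\ell_{C'}(m)\le-2.$$
Hence equality holds in Lemma~\ref{l:key} for both sets. Choose a common vertex $y$ of $F_{C\cap C'}$, $F_C$ and $F_{C\cup C'}$. Then $y\in F_v$.

Let $a=e_j-e_i\in\cA_y$ satisfy $v(a)=1$. By Lemma~\ref{l:key}, $i\in C\cap C'$ and $j\notin C\cup C'$, whence $\ell_C(a)=1$. Thus $v$ vanishes on every element of $\cA_y$ on which $\ell_C$ vanishes. This gives $F_C\subset F_v$, which is impossible for two distinct facets.
\end{proof}

\begin{lem}\label{l:neg}
If $t<0$, the union of the bad facets is empty or connected.
\end{lem}

\begin{proof}
For $i\in E$, call $F_{\{i\}}=P\cap\{y_i=1\}$ the upper face and $F_{E\setminus\{i\}}=P\cap\{y_i=0\}$ the lower face of $i$. They are proper faces, and every vertex lies in one of them. Their linear forms take the values
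$$\ell_{\{i\}}(m)=t-x_i,\qquad\ell_{E\setminus\{i\}}(m)=x_i,$$
which add up to $t$.

Let $i\ne j$. The upper face of $i$ meets the lower face of $j$, since $i$ is not a loop and $j$ is not a coloop. The two upper faces meet unless $i$ and $j$ are parallel. The two lower faces meet unless $i$ and $j$ are parallel in the dual matroid.

\emph{Case $t\le-2$.} For every $i$, one of its two faces lies in a bad facet. Otherwise Lemma~\ref{l:key} would place both of them, and hence all vertices, in $F_v$. Choose such a face $G_i$ for each $i$.

If both upper and lower faces occur among the $G_i$, then $G=\bigcup_iG_i$ is connected. If only one kind occurs, then $G$ is connected unless $E$ is a single parallel class of $\cM$ or of its dual. In that exceptional case $P$ is a simplex of dimension at least two, so any two facets meet and we are done.

At most one vertex of $P$ lies outside $G$, so every facet meets $G$. Thus $G$ is a connected subset of the union of the bad facets which meets each of them.

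\emph{Case $t=-1$.} Put $p=-x$, so that $m=-(p,1)$ and $\sum_ip_i=r(E)$. Let $G_i$ be the upper face of $i$ if $p_i\le0$, and the lower face if $p_i\ge1$. The form of $G_i$ is negative on $m$, and the form of the opposite face is nonnegative on $m$. Let $I$ be the set of those $i$ for which $G_i$ lies in a bad facet.

Suppose first that both kinds of faces occur among the $G_i$ with $i\in I$. Then $\bigcup_{i\in I}G_i$ is connected. A facet disjoint from $G_i$ must equal the opposite face of $i$, and so is not bad. Hence every bad facet meets $\bigcup_{i\in I}G_i$, and we are done.

Suppose now that at most one kind occurs, and let $y$ be a vertex outside $F_v$. For $i\notin I$, Lemma~\ref{l:key} shows that $G_i\subset F_v$ and that the form of $G_i$ equals $-1$ on $m$. So $p_i=0$ if $G_i$ is upper, and $p_i=1$ if $G_i$ is lower. As $y\notin G_i$, we get $y_i=p_i$.

For $i\in I$, the differences $y_i-p_i$ are either all nonnegative or all nonpositive. Their sum is zero, so $y=p$. Thus $p$ is the only vertex outside $F_v$. Every facet $F_w\ne F_v$ then contains $p$, so $w(m)=0$, and there are no bad facets.
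\end{proof}

\begin{thm}\label{t:matroid}
Let $R$ be the base ring of a matroid. The associated primes of $T^1(R)$ are the primes of the conifold faces. In particular, $R$ is rigid if and only if it is regular in codimension three.
\end{thm}

\begin{proof}
The only lattice points of $P$ are its vertices. So if $\dim P\le2$, then $P$ is a unimodular simplex or a unit square, and condition (i) of Theorem~\ref{t:two} holds. If $\dim P\ge3$, then condition (ii) holds by Lemmas~\ref{l:cech}, \ref{l:pos} and \ref{l:neg}.
\end{proof}

\begin{ex}\label{e:poly}
Let $P=[0,2]\times\Delta_k$, where $\Delta_k$ is a unimodular simplex of dimension $k\ge2$. This is the base polytope of a discrete polymatroid. Its toric ring has an isolated singularity and dimension $k+2\ge4$.

Let $F_v$ be the product of $[0,2]$ with the facet of $\Delta_k$ opposite to a vertex $q$. Put $p=(1,q)$ and $m=-(p,1)$. Then $v(m)=-1$, and the bad facets are $\{0\}\times\Delta_k$ and $\{2\}\times\Delta_k$, which are disjoint. By Lemma~\ref{l:cech} and Proposition~\ref{p:ass}, the ring is not rigid. So Theorem~\ref{t:matroid} does not extend to polymatroids, and Theorem~\ref{t:two} does not extend to polytopes of facet width two.
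\end{ex}

\section{Square partitions of bipartite graphs.}\label{s:square}

In this section, we describe the conifold faces of a matroid through its fundamental graphs. The same description applies to edge rings and will be used in Section~\ref{s:np}.

Let $G$ be a connected bipartite graph with vertex set $V$. We call the vertices of its two colour classes \emph{sources} and \emph{sinks}. Given a partition of $V$, draw an arrow $X\to Y$ between different parts if a source in $X$ is adjacent to a sink in $Y$.

\begin{defn}
A \emph{square partition} of $G$ is a partition of $V$ into four nonempty parts, each inducing a connected subgraph, of one of the following two types.
\begin{itemize}
\item A \emph{diamond} has parts $A,B,C,D$, arrows $A\to B\to D$ and $A\to C\to D$, possibly the arrow $A\to D$, and no other arrows.
\item A \emph{crown} has parts $A,A',D,D'$, an arrow from each of $A,A'$ to each of $D,D'$, and no other arrows.
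\end{itemize}
\end{defn}

The edge ring of $G$ is generated by the products $z_sz_t$ over the edges $st$, where $s$ is a source and $t$ is a sink. It is normal, because the incidence matrix of $G$ is totally unimodular. After inverting the variables of the sources, it becomes the toric ring of the cone
$$\sigma_G=\{f\in\RR^V/\RR\cdot\mathbf1\mid f(s)\le f(t)\text{ for all edges }st\},$$
whose dual is generated by the vectors $e_t-e_s$. In the next statement, the fact that a nonsimplicial three-dimensional face prevents rigidity is due to Portakal \cite{p1}.

\begin{pr}\label{p:graph}
The cone $\sigma_G$ is two-level, and it has a conifold face if and only if $G$ has a square partition. Hence the edge ring of $G$ is rigid if and only if $G$ has no square partition.
\end{pr}

\begin{proof}
Modulo constants, every $f\in\sigma_G$ is a nonnegative combination of the indicator functions of its superlevel sets, and these lie in $\sigma_G$. So the rays are generated by indicator functions, which take the values $0$ and $1$ on the vectors $e_t-e_s$.

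Let $f$ lie in the relative interior of a face. The edges along which $f$ is constant divide $V$ into connected parts. The arrows between these parts have no oriented cycle, so they generate a partial order. The face is the cone of order preserving functions on this poset modulo constants. Conversely, every partition into connected parts without oriented cycles arises in this way, by choosing $f$ constant on the parts and strictly increasing along the arrows.

The face has dimension three when there are four parts, and its facets correspond to the cover relations. By Lemma~\ref{l:small}, it is a conifold face exactly when the Hasse diagram has four edges. Having no triangles, the diagram is then a $4$-cycle, and the two possible posets are the diamond and the crown. The last claim follows from Theorem~\ref{t:two}.
\end{proof}

For a basis $y$ of a matroid $\cM$, the \emph{fundamental graph} $G_y$ has the elements of the basis as sources and the other elements as sinks. A source $i$ is adjacent to a sink $j$ if $i$ lies in the fundamental circuit of $j$, that is, if $e_j-e_i\in\cA_y$. If $\cM$ is connected, then $G_y$ is connected (see \cite{ox}), and $\tau_y\simeq\sigma_{G_y}$.

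\begin{cor}\label{c:matroid}
The base ring of a connected matroid is rigid if and only if none of its fundamental graphs has a square partition. The base ring of a matroid without loops and coloops is rigid if and only if the base rings of all its components are rigid and the matroid is not $U_{1,2}\oplus U_{1,2}$.
\end{cor}

\begin{proof}
The cone $\sigma$ is itself a conifold cone only when $P$ is a square, which is the case $U_{1,2}\oplus U_{1,2}$. Every other conifold face is a face of some $\tau_y$. The cone $\tau_y$ is the product of the corresponding cones for the components. A conifold cone is not a nontrivial product, so a conifold face lies in one factor. Now apply Theorem~\ref{t:matroid} and Proposition~\ref{p:graph}.
\end{proof}

Recall that a matroid of rank $k$ is paving if all its circuits have at least $k$ elements.

\begin{cor}
Let $\cM$ be a connected paving matroid of rank $k\ge5$ in which every cocircuit has at least four elements. Then the base ring of $\cM$ is rigid.
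\end{cor}

\begin{proof}
Suppose that some $G_y$ has a square partition. Let $X$ be a connected union of parts with $|X|\ge2$ which receives no arrow from outside. Then $X$ contains a sink together with its fundamental circuit, and so contains at least $k-1$ of the $k$ sources.

In a diamond, $B$ and $C$ each contain a source. Applying the observation to $A\cup B$ and $A\cup C$ shows that $A$ has exactly $k-2$ sources. This contradicts the observation for $X=A$.

In a crown, suppose first that $|A|\ge2$. Then $A$ has $k-1$ sources and $A'$ has the remaining one, so $A'$, $D$ and $D'$ are single vertices. The set $A$ has rank $k-1$, because it contains the fundamental circuits of its sinks. Its three-element complement therefore contains a cocircuit, a contradiction.

By symmetry, we are left with $|A|=|A'|=1$. The observation for $A\cup A'\cup D$ and $A\cup A'\cup D'$ shows that $D'$ and $D$ have at most one source each. This gives $k\le4$.
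\end{proof}

\section{Complexity of deciding rigidity.}\label{s:np}

In this section, we prove Theorem~\ref{t:B}. By Proposition~\ref{p:graph}, we must show that the existence of a square partition is NP-complete. The problem clearly lies in NP.

We reduce from the set splitting problem. Its input is a nonempty family $\mathcal J$ of nonempty subsets of a finite set $X_0$. The question is whether there is a \emph{splitting} of $\mathcal J$, that is, a partition $X_0=X_1\sqcup X_2$ such that every $J\in\mathcal J$ meets both parts. This problem is NP-complete (see \cite[Problem SP4]{gj}).

Add two new elements to form $X=X_0\sqcup\{b,c\}$, and let
$$\mathcal Y=\{J\cup\{i,k\}\mid J\in\mathcal J,\ i,k\in X\}.$$
Here $i$ and $k$ may coincide and may belong to $J$. Define a bipartite graph $G$ as follows.
\begin{itemize}
\item For each $i\in X$, there are a source $s_i$ and a sink $t_i$, joined by an edge.
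\item For each $Y\in\mathcal Y$, there are two \emph{core sources} $a_Y,a'_Y$, both adjacent to $t_i$ for all $i\in Y$.
\item For each $Y\in\mathcal Y$, there are two \emph{core sinks} $d_Y,d'_Y$, both adjacent to $s_i$ for all $i\in Y$.
\item Every core source is adjacent to every core sink.
\end{itemize}
The graph is connected and can be built in polynomial time. Every vertex has at least three neighbours, and any two vertices of the same colour have a common neighbour. The construction is symmetric under the exchange of sources and sinks.

\begin{lem}\label{l:yes}
If $\mathcal J$ has a splitting, then $G$ has a square partition.
\end{lem}

\begin{proof}
Let $A$ consist of the core sources and the $s_i,t_i$ with $i\in X_1$. Let $D$ consist of the core sinks and the $s_i,t_i$ with $i\in X_2$. Put $B=\{s_b,t_b\}$ and $C=\{s_c,t_c\}$.

Every core source is adjacent to some $t_i\in A$, and any two such $t_i$ are adjacent to a common core source. So $A$ is connected, and likewise $D$. The arrows are $A\to B\to D$, $A\to C\to D$ and $A\to D$. Hence the partition is a diamond.
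\end{proof}

\begin{lem}\label{l:forced}
The parts of any square partition of $G$ can be named so that, for every $J\in\mathcal J$, the following hold.
\begin{itemize}
\item[(a)] Some $Y\in\mathcal Y$ containing $J$ has $d_Y,d'_Y\in D$, and $s_j\notin D$ for all $j\in Y\setminus J$.
\item[(b)] Some $Y\in\mathcal Y$ containing $J$ has $a_Y,a'_Y\in A$, and $t_j\notin A$ for all $j\in Y\setminus J$.
\end{itemize}
\end{lem}

\begin{proof}
In a diamond, choose sources $s\in B$ and $s'\in C$. Let $Y$ be obtained from $J$ by adding the index of each of $s,s'$ which is not a core source. Then $d_Y$ and $d'_Y$ are adjacent to both $s$ and $s'$, so they lie in $D$. This proves (a), and (b) is symmetric.

In a crown, all neighbours of a sink in $A$ lie in $A$, and the same holds for $A'$. Any two sinks have a common neighbour, so one of these parts, say $A'$, has no sink. Being connected, it is a single source $s$. Similarly, we may assume that $D'$ is a single sink $t$. Then $s$ is adjacent to $t$, the other neighbours of $t$ lie in $A$, and the other neighbours of $s$ lie in $D$.

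Suppose that $s$ is a core source, and let $\tilde s$ be the other core source with the same index. It is adjacent to $t$, so it lies in $A$. All its neighbours lie in $D\cup D'$, so $A=\{\tilde s\}$. Then $t$ has only two neighbours, a contradiction.

By symmetry $t$ is not a core sink. Hence $s=s_i$ and $t=t_i$ for some $i$, and $Y=J\cup\{i\}$ satisfies both (a) and (b).
\end{proof}

\begin{lem}\label{l:no}
If $G$ has a square partition, then $\mathcal J$ has a splitting.
\end{lem}

\begin{proof}
Name the parts as in Lemma~\ref{l:forced}, and put
$$X_A=\{j\in X\mid t_j\in A\},\qquad X_D=\{j\in X\mid s_j\in D\}.$$
No arrow leaves $D$, so all neighbours of a source in $D$ lie in $D$. In particular, $X_A$ and $X_D$ are disjoint.

In Lemma~\ref{l:forced}(a), the connected part $D$ has at least two vertices, so $d_Y$ has a neighbour in $D$. This neighbour is a core source or some $s_j$ with $j\in J$. Therefore, if $D$ contains no core source, then $X_D$ meets every $J\in\mathcal J$. Symmetrically, if $A$ contains no core sink, then $X_A$ meets every $J\in\mathcal J$.

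Suppose that $D$ contains a core source with index $Y$, and choose $J\in\mathcal J$ with $J\subset Y$. Then $D$ contains all core sinks and all $t_j$ with $j\in J$. So $A$ contains no core sink, and yet $X_A$ misses $J$. This is a contradiction.

Thus $D$ contains no core source, and by symmetry $A$ contains no core sink. Both $X_A$ and $X_D$ meet every member of $\mathcal J$, and $X_1=X_A\cap X_0$, $X_2=X_0\setminus X_A$ is a splitting.
\end{proof}

Lemmas~\ref{l:yes} and \ref{l:no} show that the edge ring of $G$ is rigid if and only if $\mathcal J$ has no splitting. This proves Theorem~\ref{t:B}.

\end{document}
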